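# Framed bundles on blown-up planes: the bar construction in every charge and the optimal Atiyah–Jones range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santos proved that, in charges 1 and 2, the moduli space of framed bundles on a blown-up plane is a two-sided bar construction. We prove this in every charge and every rank, and deduce his conjecture on the rank-stable limit. We also show that the Atiyah–Jones map in charge $k$ is $k$-connected in rank 2 and $(2k+1)$-connected in higher rank, over $S^4$ and over every connected sum of copies of $\overline{\mathbb{CP}^2}$. The second range is always optimal, and the first is optimal over $S^4$.

## 1. Introduction

Fix $r\ge2$. For a finite set $I\subset\mathbb C^2=\mathbb P^2\setminus L$, let $\pi:X_I\to\mathbb P^2$ be the blow-up along $I$. Let $M_{I,k}$ be the moduli space of rank $r$ holomorphic bundles on $X_I$ with $c_1=0$, charge $c_2=k$, and a trivialization (framing) on $L$. Put $M_I=\coprod_kM_{I,k}$ and $M_k=M_{\emptyset,k}$. A superscript $\infty$ denotes the colimit over $r$.

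The space $M_{I,k}$ is a smooth quasi-projective fine moduli space of dimension $2rk$ [Lü, He]. It is also the moduli space of based $SU(r)$ instantons on $X_I/L=\#_I\overline{\mathbb{CP}^2}$ [Do, Bu]. Let $\mathcal C_{I,k}$ be the space of maps $(X_I,L)\to(BU(r),*)$ with $c_1=0$ and $c_2=k$. The universal bundle defines the *Atiyah–Jones map*
$$\theta_k:M_{I,k}\to\mathcal C_{I,k}.$$
Up to homotopy, this is the inclusion of instantons into all connections modulo based gauge equivalence. A map is *$e$-connected* if it is bijective on $\pi_i$ for $i<e$ and surjective on $\pi_e$.

### Previous results

Santos [S, Theorem 1.1] constructed the parts of charge at most 2 of
$$B\Big(M_\emptyset,\prod_{x\in I}M_\emptyset,\prod_{x\in I}M_x\Big)\quad\text{and}\quad B(M_J,M_\emptyset,M_K)\qquad(I=J\sqcup K),$$
and proved that they are homotopy equivalent to the corresponding parts of $M_I$. In infinite rank he used Whitney sum to define the first bar construction $\|\mathfrak B_I\|$ in all charges, together with a map $h_I:\|\mathfrak B_I\|\to M_I^\infty$. He conjectured that $h_I$ is a homotopy equivalence [S, Conjecture 1], and proved this for $k\le2$ and in the limit $k\to\infty$. He also showed that in infinite rank $\theta_k$ is surjective on homology through degree $2k+1$. I know of no later progress on the conjecture.

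Atiyah and Jones [AJ] conjectured that the connectivity of $\theta_k$ tends to infinity with $k$. Over $S^4$, Boyer, Hurtubise, Mann and Milgram [BHMM] proved this for $r=2$, with isomorphisms through degree $\lfloor k/2\rfloor-2$. Tian [Ti] and Kirwan [Ki2] treated higher rank. For $r=2$, Boyer and Mann [BM] had proved surjectivity in mod $p$ homology through degree $k$. The conjecture was extended to ruled surfaces by Hurtubise and Milgram [HM], and in rank 2 to rational surfaces by Gasparim [Ga]. The best explicit isomorphism ranges I know of in fixed finite rank grow like $k/2$.

### New results

**Theorem A.** *Let $r\ge2$ and $I=I_0\sqcup\dots\sqcup I_n$, with $n\ge1$. Gluing of bundles defines a topological monoid $\mathbf A\simeq M_\emptyset$, a right $\mathbf A^n$-space $\mathbf M_0\simeq M_{I_0}$, and left $\mathbf A$-spaces $\mathbf M_j\simeq M_{I_j}$. It induces a charge-preserving homotopy equivalence*
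$$B(\mathbf M_0,\mathbf A^n,\mathbf M_1\times\dots\times\mathbf M_n)\simeq M_I.$$

Taking $I_0$ empty and the other $I_j$ singletons, or taking $n=1$, gives the two parts of Santos's theorem in every charge.

**Theorem B.** *Santos's conjecture holds: $h_I$ is a homotopy equivalence. For $|I|=q\ge1$, the integral homology of $M^\infty_{I,k}$ is therefore free, with Poincaré series*
$$\sum_{i_1+\dots+i_q=k}t^{2(i_2^2+\dots+i_q^2)}\prod_{j=1}^q\prod_{a=1}^{i_j}(1-t^{2a})^{-2}.$$

**Theorem C.** *For all $I$ and $k$, the map $\theta_k$ is $k$-connected if $r=2$, and $(2k+1)$-connected if $r\ge3$. This is optimal for every $k$ if $r\ge3$, and also if $r=2$ and $I=\emptyset$.*

Theorem C uses the qualitative Atiyah–Jones theorem over $S^4$ as an input. I do not claim optimality when $r=2$ and $I\ne\emptyset$.

The description of bundles by their jumping lines comes from [Hu] and [BHMM]; see also the factorization property in [BFG]. The proof of Theorem A adapts Segal's method of cutting configurations along walls [Se1]. Proving stability with compactly supported cohomology follows Arnold and Segal [Se2]. Here that method is used to transfer stability from torsion-free sheaves to bundles.

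## 2. Gluing

Let $G_k\supset M_k$ be the moduli space of framed torsion-free sheaves on $\mathbb P^2$. It is also a smooth fine moduli space of dimension $2rk$ [Na]. In this section a *framed sheaf* is a point of $M_I$ or, when $I=\emptyset$, of some $G_k$.

Choose linear coordinates $(z,w)$ with $z$ injective on $I$. Blow up the point of $L$ where the lines $z=\text{const}$ meet, and call the exceptional curve $\Sigma$. The resulting surface has a projection $p$ to $\mathbb P^1$ extending $z$, and $\Sigma$ is a section. For $x\in I$, the fibre over $z(x)$ consists of the exceptional curve $C_x$ and a line $C'_x$ meeting $\Sigma$. The other fibres are lines. Pull-back identifies framed sheaves, and families of them, with sheaves on this surface trivialized along $\Sigma\cup p^{-1}(\infty)$.

A framed sheaf $E$ is flat over $\mathbb P^1$. Hence $Rp_*E(-\Sigma)$ is locally a two-term complex of vector bundles, compatible with base change. It is acyclic at $\infty$, so its only cohomology is the torsion sheaf
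$$T(E)=R^1p_*E(-\Sigma)$$
on $\mathbb C$. By Riemann–Roch, $T(E)$ has length $k=c_2(E)$. Its cycle is the *jumping divisor* $\delta(E)\in\operatorname{Sym}^k\mathbb C$. Taking the determinant of the complex in families shows that $\delta$ is a morphism.

A point $\zeta$ lies outside $\delta(E)$ exactly when $E$ is trivial on $p^{-1}(\zeta)$. This is clear for a smooth fibre. For a reducible fibre, use
$$0\to E|_{C_x}(-1)\to E(-\Sigma)|_{C_x\cup C'_x}\to E|_{C'_x}(-1)\to0.$$
If the middle term is acyclic, the first has no sections, so the degree zero bundle $E|_{C_x}$ is trivial. Then the last term is acyclic, so $E|_{C'_x}$ is trivial too. The converse is immediate.

By base change, the trivialization on $\Sigma$ therefore extends uniquely over $p^{-1}(\mathbb P^1\setminus\delta(E))$. This holds in families as well.

Suppose $\delta(E)$ and $\delta(E')$ are disjoint. Define $E\boxplus E'$ to be $E$ away from $\delta(E')$ and $E'$ away from $\delta(E)$, glued by these trivializations. This partial operation is a morphism on its domain. It is associative and commutative, its unit is the trivial bundle, and
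$$T(E\boxplus E')=T(E)\oplus T(E').\tag{1}$$

For $J\subset I$, pull-back identifies $M_J$ with the Zariski open set of bundles in $M_I$ that are trivial on $C_x$ for all $x\in I\setminus J$. It preserves $\delta$ and $\boxplus$, and we regard it as an inclusion. For open $U\subset\mathbb C$, let $M_I(U)$ be the open set of bundles with $\delta(E)\subset U$.

**Lemma 2.1.**

(a) *For disjoint $U,U'$, gluing is a homeomorphism $M_I(U)\times M_I(U')\to M_I(U\cup U')$. The same holds for torsion-free sheaves on $\mathbb P^2$.*

(b) *If $z(I\setminus J)$ misses $U$, then $M_I(U)=M_J(U)$.*

(c) *Up to isomorphism, the diagram $(M_J)_{J\subset I}$ depends only on $|I|$. The isomorphisms commute with Whitney sums and changes of framing.*

*Proof.* (a) Replacing $E$ by the trivial bundle near its jumping fibres over $U'$, respectively $U$, gives the two components of an inverse. A holomorphic bijection between manifolds of the same dimension is a homeomorphism.

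(b) A bundle in $M_I(U)$ is trivial on every fibre over $\mathbb C\setminus U$.

(c) Affine maps clearly induce such isomorphisms. A polynomial shear $(z,w)\mapsto(z,w+f(z))$ extends to $p^{-1}(\mathbb C)$ and fixes $\Sigma$. We transport a bundle by the shear and extend it over $p^{-1}(\infty)$ using its canonical trivialization. This works in families and is invertible. By polynomial interpolation, affine maps and shears carry any ordered set of distinct points to any other of the same size. ∎

We write $\tau_\zeta$ for the action on $M_\emptyset$ of translation by $\zeta$ in the coordinate $z$.

## 3. Proof of Theorem A

We use two general facts. The first is the *covering criterion* [Ma, Corollary 1.4]: a map is a weak equivalence if it is one over every member of an open cover of its target that is closed under finite intersections.

The second concerns Serre microfibrations. Examples are submersions and restrictions of product projections to open sets.

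**Lemma 3.1.** *Let $f:P\to Y$ be a Serre microfibration, $Q\to Y$ a Serre fibration, and $\vartheta:P\to Q$ a map over $Y$. If every $P_y\to Q_y$ is $e$-connected, then so is $\vartheta$.*

*Proof.* Let $P'\simeq P$ be the space of pairs $(a,\gamma)$, where $\gamma$ is a path in $Q_{f(a)}$ starting at $\vartheta(a)$. The endpoint map $P'\to Q$ is a microfibration: first lift $a$ for a short time, then fill in the paths using the fibration $Q\to Y$. Its fibres are the homotopy fibres of the maps $P_y\to Q_y$, so they are $(e-1)$-connected. A microfibration with such fibres is $e$-connected [GRW, Proposition 2.6]. ∎

For $1\le j\le n$ and $\mathbf t\in(0,\infty]^n$, put
$$H_j(a,b)=\{a<\Re z<b,\ 2j-1<\Im z<2j\},\qquad W_{\mathbf t}=\{\Re z<0\}\cup\bigcup_jH_j(-\infty,t_j).$$

**Lemma 3.2.** *Suppose the numbers $\Im z(x)$, $x\in J$, are distinct non-integers. Let $U\supset z(J)$ be a nonempty open rectangle with sides parallel to the axes, possibly unbounded, or a set $W_{\mathbf t}$. Then $M_J(U)\to M_J$ is a weak equivalence.*

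*Proof.* First let $U$ be any open set that is star-shaped about a point $z_0$, with $z(J)\subset\{z_0\}$. The maps $(z,w)\mapsto(z_0+\lambda(z-z_0),w)$, for $0<\lambda\le1$, act on $M_J$. They preserve $M_J(U)$, and for small $\lambda$ they carry any given compact set into it. So the inclusion is a weak equivalence in this case.

In general, let $\Theta$ be the set $\Im z(J)$, together with $1,\dots,2n$ if $U=W_{\mathbf t}$. Consider finite sets $S\subset\Im(U)\setminus\Theta$ that contain a point between any two elements of $\Theta$. The open sets $M_J(\{\Im z\notin S\})$ cover $M_J$ and are closed under finite intersections.

By Lemma 2.1, over such a set our inclusion is a product of inclusions
$$M_{J_H}(H\cap U)\to M_{J_H}(H).$$
Here $H$ runs over the horizontal strips cut out by $S$, and $J_H=J\cap z^{-1}(H)$ has at most one point. Either $H\cap U$ is convex and nonempty, or $J_H$ is empty and $H\cap U$ is a union of two overlapping rectangles. The star-shaped case thus applies to both $H\cap U$ and $H$. The covering criterion finishes the proof. ∎

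### The monoid and its modules

By Lemma 2.1(c), we may assume that the numbers $\Im z(x)$ are distinct non-integers, that $z(I_0)\subset\{\Re z<0\}$, and that $z(I_j)\subset H_j(1,\infty)$. Define
$$\begin{aligned}
\mathbf A_j&=\{(s,E):s\ge0,\ E\in M_\emptyset(H_j(0,s))\},\\
\mathbf M_0&=\{(\mathbf t,E):\mathbf t\in(0,\infty)^n,\ E\in M_{I_0}(W_{\mathbf t})\},\\
\mathbf M_j&=\{(t,E):t>0,\ E\in M_{I_j}(H_j(1-t,\infty))\}.
\end{aligned}$$
The product, the right action and the left action are, respectively,
$$\begin{aligned}
(s,E)(s',E')&=(s+s',\ E\boxplus\tau_sE'),\\
(\mathbf t,E)\cdot(s_j,E_j)_j&=(\mathbf t+\mathbf s,\ E\boxplus\tau_{t_1}E_1\boxplus\dots\boxplus\tau_{t_n}E_n),\\
(s,E')\cdot(t,E)&=(s+t,\ \tau_{1-s-t}E'\boxplus E).
\end{aligned}$$
They are strictly associative and unital. Vertical translations identify all the $\mathbf A_j$ with a single monoid $\mathbf A$.

Let $B_m=\mathbf M_0\times(\prod_j\mathbf A_j)^m\times\prod_{j\ge1}\mathbf M_j$ be the simplicial bar construction. We use the fat realization. For each $j$, the sum of the $j$-th length parameters is preserved by all simplicial operators. Let $B'_\bullet\subset B_\bullet$ be the simplicial subspace on which these $n$ sums equal 1.

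**Step 1: $B'_m\to B_m$ is a weak equivalence.** Fix the charges of all the factors. Let $\Lambda$ be the convex set of length parameters in which each monoid factor of positive charge has positive length. Let $Z$ be the corresponding product of full moduli spaces.

This part of $B_m$ is open in $\Lambda\times Z$. By Lemma 3.2, each of its slices over $\Lambda$ maps to $Z$ by a weak equivalence. By Lemma 3.1, so does the whole part. The same argument applies to $B'_m$, with a smaller nonempty convex set in place of $\Lambda$. This proves the claim. It also shows that forgetting lengths gives equivalences $\mathbf A\simeq M_\emptyset$ and $\mathbf M_j\simeq M_{I_j}$.

**Step 2: gluing gives a weak equivalence $\|B'_\bullet\|\to M_I(W)$, where $W=W_{(\infty,\dots,\infty)}$.** For $\mathbf u\in(0,1)^n$, let $V_{\mathbf u}\subset M_I(W)$ be the open set where $\delta(E)$ misses all the segments
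$$\{\Re z=u_j,\ 2j-1<\Im z<2j\}.$$
These sets cover $M_I(W)$. Let $\mathcal P$ be the topological poset of pairs $(E,\mathbf u)$ with $E\in V_{\mathbf u}$, ordered coordinatewise in $\mathbf u$ for fixed $E$.

Given a point of $B'_m$, translate its bundles into consecutive positions, glue them, and record the partial sums $\mathbf u_0\le\dots\le\mathbf u_m$ of the lengths. By Lemma 2.1(a) and (b), this identifies $B'_\bullet$ with the nerve of $\mathcal P$. The inverse cuts a bundle along the segments.

Let $V$ be an open subset of some $V_{\mathbf v}$. On $\mathcal P|_V$ there are continuous natural transformations
$$(E,\mathbf u)\le(E,\max(\mathbf u,\mathbf v))\ge(E,\mathbf v),$$
where the maximum is taken coordinatewise. Hence the realization of $\mathcal P|_V$ maps to $V$ by a homotopy equivalence, with inverse $E\mapsto(E,\mathbf v)$. The covering criterion proves the claim.

Together with Lemma 3.2, we obtain weak equivalences
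$$\|B_\bullet\|\leftarrow\|B'_\bullet\|\to M_I(W)\to M_I.$$
Each $B_m$ and $B'_m$ is a disjoint union of open subsets of products of a convex set and a manifold. All the spaces above therefore have CW homotopy type, and the maps are homotopy equivalences. ∎

## 4. Proof of Theorem B

The case $I=\emptyset$ is in [S, §5], so let $q=|I|\ge1$. Put $R=H_*(M_\emptyset^\infty)$ and $N=H_*(M_x^\infty)$. Whitney sum and pull-back make $R$ a ring and $N$ an $R$-module. We use the following facts from [S, §10].

* $M^\infty_{\emptyset,k}\simeq BU(k)$ and $M^\infty_{x,k}\simeq BU(k)^2$. These equivalences are due to Kirwan, Sanders and Bryan–Sanders.
* $N$ is a free $R$-module [S, Proposition 10.2].
* $H_*\|\mathfrak B_I\|\cong R\otimes_{R^{\otimes q}}N^{\otimes q}$, and each charge component of $\|\mathfrak B_I\|$ is simply connected [S, Propositions 10.7 and 10.8].

By construction, $h_I$ restricts on 0-simplices, up to homotopy, to the Whitney sum map
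$$\omega:M^\infty_\emptyset\times\prod_{x\in I}M^\infty_x\to M_I^\infty.$$

We first show that gluing and Whitney sum agree in homology in infinite rank. Whitney sum is defined using a linear isometry $f:(\mathbb C^\infty)^m\to\mathbb C^\infty$. Let $f_1,\dots,f_m$ be its components. If $E_1,\dots,E_m$ have disjoint jumping divisors, the definition of gluing gives
$$f_*(E_1\oplus\dots\oplus E_m)=f_{1*}E_1\boxplus\dots\boxplus f_{m*}E_m.$$
Each $f_i$ can be joined to the identity through isometries, and isometries do not change $\delta$. This gives the required homotopy.

Now apply Theorem A with $I_0=\emptyset$ and the other $I_j$ singletons. Its constructions commute with adding a trivial summand. We may therefore take the colimit over $r$ of the skeletal spectral sequences. The result converges to $H_*(M_I^\infty)$.

Translations are homotopic to the identity. So by the previous paragraphs, the $E^1$-page is the algebraic bar complex for the Whitney sum actions, and
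$$E^2=\operatorname{Tor}^{R^{\otimes q}}(R,N^{\otimes q}).$$
By freeness, this is concentrated in filtration zero. Hence $H_*(M_I^\infty)\cong R\otimes_{R^{\otimes q}}N^{\otimes q}$, and $\omega_*$ is surjective. In each charge and degree, $h_{I*}$ is then a surjection between isomorphic finitely generated abelian groups. It is therefore an isomorphism.

In particular, $M^\infty_{I,k}$ is connected. Any loop in it lies, for some finite $r$, in a component of $M_{I,k}$ that meets $M_k$. A nonempty Zariski open subset of a smooth connected variety surjects on $\pi_1$, so the loop can be deformed into $M_k$. It then contracts in $M_k^\infty\simeq BU(k)$.

Whitehead's theorem now shows that $h_I$ is a homotopy equivalence. The Poincaré series is the one computed for $\|\mathfrak B_I\|$ in [S, Lemma 10.9]. ∎

## 5. The Atiyah–Jones range over $S^4$

Put $\kappa=1$ if $r=2$, and $\kappa=2$ if $r\ge3$. Theorem C says that $\theta_k$ is $(\kappa(k+1)-1)$-connected.

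### Stabilization

Let $F=\delta^{-1}([0])\subset M_1$, so that $M_1\cong\mathbb C\times F$. Fix $b\in F$. After an affine change of coordinates, $z(I)$ lies in $U=\{\Re z<0\}$ and satisfies the hypothesis of Lemma 3.2. Let $\rho(E)$ be the maximum of 0 and the real parts of the points of $\delta(E)$. Define
$$s(E)=E\boxplus\tau_{1+\rho(E)}b.$$
This gives maps $M_{I,k}\to M_{I,k+1}$ and $G_k\to G_{k+1}$. Relative homology groups below refer to these maps.

On $M_{I,k}(U)\simeq M_{I,k}$, the bundle $E$ is trivialized over $\Re z\ge0$, and $s$ inserts a fixed bundle there. Topologically, this is pull-back along a pinch map $X_I/L\to(X_I/L)\vee S^4$. Hence
$$\theta_{k+1}\circ s\simeq t\circ\theta_k,\tag{2}$$
where $t:\mathcal C_{I,k}\to\mathcal C_{I,k+1}$ is the action of a generator of $\pi_4BU(r)$. The map $t$ is a homotopy equivalence.

Let $\mathcal V$ be the rank $k$ bundle on $M_{I,k}$ or $G_k$ with fibre $H^0(T(E))=H^1(X_I,E(-L))$. By (1),
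$$s^*\mathcal V\cong\mathcal V\oplus\mathbb C.\tag{3}$$

### Torsion-free sheaves

We use four known facts.

**(G1)** $G_k$ has a Białynicki-Birula decomposition into affine spaces, and its Poincaré polynomials satisfy [NY, §3]
$$\sum_kP_t(G_k)\,y^k=\prod_{\alpha=1}^r\prod_{d\ge1}\frac1{1-t^{2(rd-\alpha)}y^d}.$$
In particular, $G_k$ has torsion-free homology. It is connected and contains a dense open affine space, so it is simply connected.

**(G2)** $H^*(G_k;\mathbb Z)$ is generated by the Chern classes of $\mathcal V$. This is [MN, Theorem 1.1], since $G_k$ is the Nakajima variety of the Jordan quiver and $\mathcal V$ is its tautological bundle [Na, Chapter 2].

**(G3)** Sending $E$ to $E^{\vee\vee}$ and the cycle of $E^{\vee\vee}/E$ is a projective morphism from $G_k$ to the Uhlenbeck space. The strata of that space are $M_{k-l}\times\operatorname{Sym}^l\mathbb C^2$ [Na, NY].

**(G4)** For all $r,l\ge1$, the scheme of length $l$ quotients of $\mathcal O^r_{\mathbb C^2}$ supported at a given point is projective of dimension $rl-1$ [EL].

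**Lemma 5.1.** $H_d(G_k,G_{k-1};\mathbb Z)=0$ *for $d<2k$.*

*Proof.* By (G2) and (3), $s^*$ is surjective. The factor with $(d,\alpha)=(1,r)$ in (G1) is $(1-y)^{-1}$. Every other factor has $rd-\alpha\ge d$, since $r\ge2$. Hence $P_t(G_k)-P_t(G_{k-1})$ is divisible by $t^{2k}$, and $s^*$ is injective in degrees below $2k$. ∎

**Proposition 5.2.** $H_d(M_k,M_{k-1};\mathbb Z)=0$ *for $d<\kappa k$.*

*Proof.* The groups are finitely generated, so it suffices to work over an arbitrary field $\mathbb F$. For a locally compact space $Z$, let $h(Z)$ be the top degree in which $H^*_c(Z;\mathbb F)$ is nonzero. The long exact sequence and the Leray spectral sequence give three rules.

1. If $Z'\subset Z$ is closed, then $h(Z)\le\max(h(Z'),h(Z\setminus Z'))$ and $h(Z\setminus Z')\le\max(h(Z),h(Z')+1)$.
2. For a map from $Z$ to a complex variety $B$, we have $h(Z)\le2\dim B+\max_{\beta\in B}h(Z_\beta)$.
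3. For a fibre bundle $Z\to B$ with connected structure group and fibre a projective variety $\Phi$, we have $h(Z)\le h(B)+2\dim\Phi$.

Choose an open ball $\Omega\subset F$ around $b$. For $a\ge0$ put $O_0(a)=\emptyset$ and
$$O_k(a)=\{E\boxplus\tau_\zeta b':E\in G_{k-1},\ b'\in\Omega,\ \Re\zeta>\max(a,\rho(E))\}\subset G_k.$$
By Lemma 2.1(a), $O_k(a)$ is open and homeomorphic to $G_{k-1}\times\mathbb R^{4r}$, and its inclusion represents $s$. Its intersection with $M_k$ corresponds to $M_{k-1}\times\mathbb R^{4r}$. Poincaré duality gives
$$H_d(M_k,M_{k-1})\cong H_c^{4rk-d}(M_k\setminus O_k(a)),$$
and likewise for $G_k$. The proposition is thus equivalent to the bound
$$h(M_k\setminus O_k(a))\le(4r-\kappa)k\tag{4}$$
for one value of $a$, and equally for all values.

We prove (4) by induction on $k$. It is clear for $k=0$. Let $Z=G_k\setminus O_k(0)$. Lemma 5.1 gives $h(Z)\le(4r-2)k$. By rule 1, it suffices to show that the closed subset $Z'=Z\setminus M_k$ satisfies
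$$h(Z')\le(4r-\kappa)k-1.\tag{5}$$

Fix a cycle $\gamma=\sum_{i=1}^ml_i[y_i]$ of length $l\ge1$, with the $y_i$ distinct. The sheaves $E\in G_k$ for which $E^{\vee\vee}/E$ has cycle $\gamma$ form a fibre bundle over $M_{k-l}$. Its fibre is a product of punctual Quot schemes, of dimension $rl-m$ by (G4). Indeed, consider the bundle with this fibre associated with the jets of trivializations of $E^{\vee\vee}$ at the $y_i$. It maps bijectively to our set. By (G3) both are proper over $M_{k-l}$, so the map is a homeomorphism. The structure group is connected.

For these sheaves,
$$\delta(E)=\delta(E^{\vee\vee})+\sum_il_i[z(y_i)].$$
A sheaf in $O_k(0)$ is locally free along its rightmost jumping fibre. Hence $E\in O_k(0)$ if and only if $E^{\vee\vee}\in O_{k-l}(a)$, where $a=\max(0,\Re z(y_1),\dots,\Re z(y_m))$. The part of $Z'$ with cycle $\gamma$ is therefore the restriction of our fibre bundle to $M_{k-l}\setminus O_{k-l}(a)$.

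The cycles with given $l$ and $m$ form a variety of dimension $2m$, and $m\le l$. By rules 2 and 3 and the induction hypothesis, the corresponding stratum of $Z'$ has
$$h\le(4r-\kappa)(k-l)+2(rl-m)+4m\le(4r-\kappa)k-(2r-2-\kappa)l.$$
Since $2r-2-\kappa\ge1$, rule 1 gives (5). ∎

**Proposition 5.3.** *The map $s:M_{k-1}\to M_k$ is $(\kappa k-1)$-connected.*

*Proof.* By (G3) and (G4), $G_k\setminus M_k$ has codimension at least $r-1$. For $r\ge3$, all the $M_k$ are therefore simply connected, and the relative Hurewicz theorem applies.

Let $r=2$. The case $k=1$ is clear, so let $k\ge2$. We use three known facts: $F\simeq\mathbb{RP}^3$; $\pi_1M_k=\mathbb Z/2$ for $k\ge1$ [Hu]; and the fibres of $\delta$ on $M_k$ have dimension at most $3k$ [BHMM]. By Proposition 5.2, $s$ is an isomorphism on $\pi_1$. It remains to show that the relative homology of the double covers vanishes in degrees below $k$, over every field $\mathbb F$.

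In characteristic 2, the module $\mathbb F[\mathbb Z/2]$ is an extension of trivial modules, so Proposition 5.2 suffices. Otherwise it is $\mathbb F\oplus\mathbb F^-$, where $\mathbb F^-$ is the sign module. It is then enough to show that $H_d(M_k;\mathbb F^-)=0$ for $d<k$ and all $k\ge1$.

If a divisor $D$ has a simple point, then $\delta^{-1}(D)$ has $F$ as a direct factor. The inclusion of this factor in $M_k$ is homotopic to an iterate of $s$, because the pairs $(E,\zeta)\in M_{k-1}\times\mathbb C$ with $\zeta\notin\delta(E)$ form a connected space. So $\mathbb F^-$ is nontrivial on this factor. Since $H_*(\mathbb{RP}^3;\mathbb F^-)=0$, we get $H_c^*(\delta^{-1}(D);\mathbb F^-)=0$.

The divisors with no simple point form a variety of dimension at most $k/2$. Hence $H_c^i(M_k;\mathbb F^-)=0$ for $i>k+6k$. Poincaré duality in real dimension $8k$ gives the claim. ∎

By Proposition 5.3, $M_k\to M_{k'}$ is $(\kappa(k+1)-1)$-connected for all $k'>k$. The connectivity of $\theta_{k'}$ tends to infinity [BHMM, Ti, Ki2]. Together with (2), this proves the connectivity statement of Theorem C for $I=\emptyset$.

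## 6. The Atiyah–Jones range over blow-ups

Let $I\ne\emptyset$, $X=X_I$ and $C=\sum_xC_x$, and let $\mathfrak m$ be the ideal of $I$ in $\mathbb P^2$. We compare holomorphic and topological bundles after fixing their restriction to a thickening of $C$.

### Local charge

For $E\in M_{I,k}$ put $E'=(\pi_*E)^{\vee\vee}$. Riemann–Roch gives $E'\in M_{k-l}$, where
$$l=l(E)=\operatorname{length}(E'/\pi_*E)+\operatorname{length}R^1\pi_*E.$$
This *local charge* depends only on the formal completion $\hat E$ along $C$. We have $\mathfrak m^lE'\subset\pi_*E$. Applying the same inclusion to $E^\vee$ gives
$$\pi^*E'(-lC)\subset E\subset\pi^*E'(lC).\tag{6}$$

Let $\mathcal N_l$ be the set of locally free subsheaves $V\subset\mathcal O_X(*C)^r$ that equal $\mathcal O^r$ off $C$ and have $c_1=0$ and $c_2=l$. Here $\mathcal O_X(*C)$ allows poles of any order along $C$. By (6), $\mathcal N_l$ is an open subset of a Quot scheme.

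Given $E'\in M_{k-l}$ with a formal trivialization at $I$, we can *insert* any $V\in\mathcal N_l$ into $\pi^*E'$. This gives $E\in M_{I,k}$ with an isomorphism $\hat E\cong\hat V$. Every bundle with such an isomorphism arises uniquely in this way. Moreover, every $E$ of local charge $l$ arises from some $V$.

**Lemma 6.1.** *We have $\dim\mathcal N_l\le(2r-1)l$. Consequently, the bundles of local charge $l$ form a constructible subset of $M_{I,k}$ of codimension at least $l$.*

*Proof.* The points of $I$ contribute independently, so assume $C$ is a single curve. Filter $V$ by $V_\alpha=V\cap\mathcal O(*C)^\alpha$. The quotients have the form $L_\alpha=\mathcal I_{Z_\alpha}(e_\alpha C)$, where $Z_\alpha$ is supported on $C$ and has finite length $n_\alpha$. The Chern classes give
$$\sum e_\alpha=0,\qquad l=\sum n_\alpha+\tfrac12\sum e_\alpha^2.$$
By (G4) in rank one, $Z_\alpha$ depends on $n_\alpha$ parameters.

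Given $V_{\beta-1}$ and $L_\beta$, the sheaf $V_\beta$ is determined by a homomorphism $L_\beta\to\mathcal O(*C)^{\beta-1}/V_{\beta-1}$. This contributes at most $\sum_{\alpha<\beta}\dim\operatorname{Hom}(L_\beta,\mathcal O(*C)/L_\alpha)$ parameters.

Put $e=e_\alpha-e_\beta$. After twisting by $\mathcal O(-e_\beta C)$, the source is $\mathcal I_{Z_\beta}$, and the target is an extension of $\mathcal D=\mathcal O(*C)/\mathcal O(eC)$ by $\mathcal O_{Z_\alpha}$. Riemann–Roch and Serre duality give
$$\dim\operatorname{Hom}(\mathcal I_{Z_\beta},\mathcal O_{Z_\alpha})=n_\alpha+\dim\operatorname{Hom}(\mathcal O_{Z_\alpha},\mathcal O_{Z_\beta})\le n_\alpha+n_\beta.$$
The sheaf $\mathcal D$ is filtered with quotients $\mathcal O_C(-j)$ for $j>e$. Also $\operatorname{Ext}^1(\mathcal O_{Z_\beta},\mathcal D)=\operatorname{Ext}^2(\mathcal O_{Z_\beta},\mathcal O(eC))$ has dimension $n_\beta$. Hence
$$\dim\operatorname{Hom}(\mathcal I_{Z_\beta},\mathcal D)\le h^0(\mathcal D)+n_\beta\le\binom{|e|+1}2+n_\beta.$$

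The total number of parameters is therefore at most
$$\sum n_\alpha+\sum_{\alpha<\beta}\Big(2n_\alpha+2n_\beta+\tfrac12(e_\alpha-e_\beta)^2+\tfrac12|e_\alpha-e_\beta|\Big).$$
Since $\sum_{\alpha<\beta}(e_\alpha-e_\beta)^2=r\sum e_\alpha^2$ and $\sum_{\alpha<\beta}|e_\alpha-e_\beta|\le(r-1)\sum e_\alpha^2$, this is at most $(2r-1)l$. By insertion, the locus of local charge $l$ has dimension at most $2r(k-l)+(2r-1)l=2rk-l$. ∎

**Proposition 6.2.** *The relative homology of $\theta_k:M_{I,k}\to\mathcal C_{I,k}$ vanishes in degrees below $\kappa(k+1)$.*

*Proof.* Only finitely many splitting types on $C$ occur in $M_{I,k}$. So we can choose $\nu>2k$ such that
$$H^1\big(C,\mathcal Hom(E_1,E_2)|_C(j)\big)=0\quad\text{for all }j\ge\nu\text{ and }E_1,E_2\in M_{I,k}.$$
Put $D=\nu C$. Then every isomorphism $E_1|_D\cong E_2|_D$ extends to the formal completions.

**Step 1: parameter spaces.** Choose $N$ large, and then $a$ large. Let $Y$ be the variety of locally free rank $r$ quotients $\mathcal O_D^N\to\mathcal Q$ of degree $ar$ on each $C_x$. For $y\in Y$ put $V_y=\mathcal Q_y(aC)$. This has degree zero on each $C_x$.

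The tangent bundle of the Grassmannian is globally generated. Hence $Y$ is smooth, and is an iterated affine bundle over the corresponding space of holomorphic maps from $C$ to the Grassmannian.

For a fixed Grassmannian, the inclusion of holomorphic maps from $\mathbb P^1$ into continuous maps is a homology isomorphism in a range that tends to infinity with the degree [Ki1, MM]. The based and unbased versions are equivalent by homogeneity. Let $\mathcal R$ be the degree zero component of $\operatorname{Map}(C,BU(r))$. We may thus assume that the map $Y\to\mathcal R$ classifying $V_y|_C$ is a homology isomorphism in as large a range as we wish.

Restriction $\mathcal C_{I,k}\to\mathcal R$ is a fibration. Let $Q\to Y$ be its pull-back. Since $\mathcal R$ is simply connected, $Q\to\mathcal C_{I,k}$ is also a homology isomorphism in a large range.

Let $P$ be the variety of pairs consisting of $E\in M_{I,k}$ and a surjection $\mathcal O_D^N\to E(-aC)|_D$. For large $a$, every $E(-aC)|_C$ is globally generated. Then $H^1(E(-aC)|_D)=0$, and sections on $C$ extend to $D$. So $P$ is open in a vector bundle over $M_{I,k}$, with complement of codimension at least $N-r$. Hence $P\to M_{I,k}$ is as highly connected as we wish.

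There is an evident map $f:P\to Y$. Its fibre $P_y$ consists of the bundles $E$ with an isomorphism $E|_D\cong V_y$. Restricting these isomorphisms to $C$ gives a map $\vartheta:P\to Q$ over $Y$, which lifts $\theta_k$ up to homotopy. It suffices to prove the proposition for $\vartheta$.

**Step 2: $f$ is a submersion.** Varying the surjection accounts for the kernel of $T_yY\to H^1(D,\mathcal End\,E)$. So it suffices to show that
$$H^1(X,\mathcal End\,E(-L))\to H^1(D,\mathcal End\,E)$$
is surjective. Its cokernel embeds in $H^2(\mathcal End\,E(-L-D))$, which is dual to $H^0(\mathcal End\,E(-2L+C+D))$. This group vanishes because $E$ is trivial on a general line.

**Step 3: the fibres.** Let $y\in f(P)$. All bundles in $P_y$ have the same completion $\hat V$, for some $V\in\mathcal N_l$ with $l\le k$. Let $Y^{(l)}$ be the set of $y$ with a given value of $l$. We claim that $P_y\to Q_y$ is $(\kappa(k-l+1)-1)$-connected.

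Let $\mathrm{Fr}_m$ be the variety of bundles $E'\in M_{k-l}$ with a trivialization modulo $\mathfrak m^m$. Take $m=\nu+2k$ and fix an isomorphism $V|_D\cong V_y$. By (6), inserting $V$ defines a morphism $\mathrm{Fr}_m\to P_y$. It is surjective by the choice of $\nu$.

Its fibres are the orbits of the image $\Gamma\subset GL_r(\mathcal O/\mathfrak m^m)$ of the group $1+H^0(\mathcal End\,\hat V(-D))$. Since $\nu>2k$, (6) shows that these matrices are congruent to 1 modulo $\mathfrak m$. Thus $\Gamma$ is a closed subgroup isomorphic to an affine space. The bijection $\mathrm{Fr}_m/\Gamma\to P_y$ between smooth varieties is an isomorphism. Therefore
$$P_y\simeq\mathrm{Fr}_m\simeq\mathrm{Fr}_1.$$

On the topological side, $Q_y$ classifies framed bundles of charge $k$ identified with $V$ on $C$, or equivalently on a tubular neighbourhood of $C$. Replace this neighbourhood by balls, using the trivialization of $V$ off $C$. This identifies $Q_y$, up to homotopy, with the classifying space of framed bundles on $\mathbb P^2$ of charge $k-l$ with frames at the points of $I$.

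The two identifications are compatible. In any compact family, a partition of unity extends the jets of trivializations to holomorphic trivializations on small balls, and insertion is then exactly this topological gluing. So on homotopy groups, $P_y\to Q_y$ agrees with a map of principal $GL_r(\mathbb C)^I$-bundles covering $M_{k-l}\to\mathcal C_{\emptyset,k-l}$. The claim follows from §5.

**Step 4: codimensions.** By Step 2 and Lemma 6.1, $Y^{(l)}$ is constructible of codimension at least $l$. We claim that the closed set $Y'=Y\setminus f(P)$ has codimension at least $k+1$.

Let $y\in Y'$. Since $C$ is a curve, $V_y$ extends to the formal neighbourhood of $C$. By Grothendieck's existence theorem, the extension is algebraic over the completed local rings at $I$. The double dual of its direct image is reflexive, hence free. So the extension is the completion of some $V\in\mathcal N_{k'}$.

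Define $f':P'\to Y$ as in Step 1, with the same $D,N,a$, using those $E\in M_{I,k'}$ for which $E(-aC)|_C$ is globally generated. By Step 2 it is a submersion, and its image contains $y$. If a point of $P'$ has local charge $l\le k$, we can insert its completion into a bundle in $M_{k-l}$. This gives a point of $P$ with the same image in $Y$. So every point of $f'^{-1}(Y')$ has local charge greater than $k$, and Lemma 6.1 proves the claim.

**Step 5: conclusion.** Partition $Y$ into finitely many smooth connected locally closed subvarieties $Y_i$. Choose them so that each lies in $Y'$ or in some $Y^{(l)}$, and each union $Y_{\le i}$ is open. Let $e_i$ be the codimension of $Y_i$. Use the same subscripts for preimages in $P$ and $Q$.

The map $f$ is a submersion and $Q\to Y$ is a fibration. So the Thom class of the normal bundle of $Y_i$ gives isomorphisms
$$H_d(P_{\le i},P_{<i})\cong H_{d-2e_i}(P_i),\qquad H_d(Q_{\le i},Q_{<i})\cong H_{d-2e_i}(Q_i),$$
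compatible with $\vartheta$.

If $Y_i\subset Y^{(l)}$, then Step 3 and Lemma 3.1 show that $H_j(Q_i,P_i)=0$ for $j<\kappa(k-l+1)$. In this case $2e_i\ge2l\ge\kappa l$. If $Y_i\subset Y'$, then $P_i$ is empty and $2e_i\ge\kappa(k+1)$. The mapping cone of $\vartheta$ thus has a finite filtration whose quotients have no homology below degree $\kappa(k+1)$. ∎

### Fundamental groups

The spaces $\mathcal C_{I,k}$ are all homotopy equivalent. The cell structure of $\#_I\overline{\mathbb{CP}^2}$ gives an exact sequence
$$\pi_4(BU(r))^I\to\pi_5BU(r)\to\pi_1\mathcal C_{I,0}\to0,$$
whose first map is composition with the suspended Hopf map on each factor. The middle group is zero for $r\ge3$. For $r=2$ it is generated by that composite. As $I\neq\emptyset$, the space $\mathcal C_{I,k}$ is simply connected.

By Proposition 6.2, $M_{I,k}$ is connected; for $k=0$ it is a point. It contains $M_k$ as a Zariski open subset, so its fundamental group is a quotient of $\pi_1M_k$. This group is trivial for $r\ge3$. For $r=2$ it is abelian, and so by Proposition 6.2 it vanishes when $k\ge2$.

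In these cases the relative Hurewicz theorem shows that $\theta_k$ is $(\kappa(k+1)-1)$-connected. For $r=2$ and $k\le1$, the conclusion holds because the source is connected and the target is simply connected.

## 7. Optimality

The ADHM description [Na, Chapter 2] gives
$$M_1=\mathbb C^2\times\{(i,j)\in(\mathbb C^r)^*\times\mathbb C^r:\ ij=0,\ i\ne0,\ j\ne0\}/\mathbb C^*.$$
So the frame bundle of $\mathcal V$ over $F$ is homotopy equivalent to $U(r)/U(r-2)$.

Suppose $r\ge3$. This Stiefel manifold is 2-connected, so $c_1(\mathcal V)$ generates $H^2(F;\mathbb Z)\cong\mathbb Z$. Gluing at $k+1$ distinct points gives a map $F^{k+1}\to M_{I,k+1}$. By (1), it pulls $c_{k+1}(\mathcal V)$ back to the product of the first Chern classes of the factors, which is nonzero.

By (3), the class $c_{k+1}(\mathcal V)$ is therefore nonzero on $M_{I,k+2}$ and pulls back to zero on $M_{I,k}$. So $s^2:M_{I,k}\to M_{I,k+2}$ is not $(2k+2)$-connected.

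Now suppose $r=2$ and $I=\emptyset$. The determinant identifies $E$ with $E^\vee$. Over $\mathbb C$, the form $dw$ identifies the relative canonical bundle of $p$ with $\mathcal O(-2\Sigma)$. Relative duality then gives $T(E)\cong\mathcal Ext^1(T(E),\mathcal O)$.

Taking residues gives a nondegenerate bilinear form on $\mathcal V$, for which (1) is an orthogonal sum. The form is symmetric, because on the dense set where $\delta(E)$ is reduced it is a sum of forms on lines. So $\mathcal V$ has a real form $\mathcal V_{\mathbb R}$ that is additive under gluing; compare the real Dirac index in [AJ].

On $F\simeq\mathbb{RP}^3$, the line bundle $\mathcal V$ is nontrivial, since its frame bundle has fundamental group $\pi_1U(2)=\mathbb Z$. Hence $w_1(\mathcal V_{\mathbb R})\ne0$. The preceding argument, with $w_{k+1}(\mathcal V_{\mathbb R})$ in place of $c_{k+1}(\mathcal V)$, shows that $s^2$ is not $(k+1)$-connected.

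In both cases $s^2$ is not $\kappa(k+1)$-connected, while $\theta_{k+2}$ is at least $(\kappa(k+1)+1)$-connected. By (2), $\theta_k$ is not $\kappa(k+1)$-connected. This completes the proof of Theorem C. ∎
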